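# Two dominant roots suffice: a short proof that the Skolem Problem is decidable for four characteristic roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacik proved that the Skolem Problem is decidable for algebraic linear recurrence sequences with at most four distinct characteristic roots. We give a simpler proof. We show that a non-degenerate sequence of this kind has at most *two* dominant roots at some place. This removes the Mignotte–Shorey–Tijdeman–Vereshchagin estimate for three dominant roots, and the theorem follows in one page from Baker's inequality. We also prove from scratch the weak case of that inequality which we need. The complete proof then uses only basic facts about number fields and heights.

## 1. Introduction

An algebraic linear recurrence sequence (LRS) is a sequence of algebraic numbers satisfying
$$u_{n+d}=a_{d-1}u_{n+d-1}+\dots+a_0u_n\qquad(n\ge0)$$
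with algebraic $a_i$ and $a_0\ne0$. The least possible $d$ is its order. From the recurrence and the initial values one can compute a representation
$$u_n=\sum_{i=1}^{J}P_i(n)\lambda_i^n. \tag{1}$$
Here $\lambda_1,\dots,\lambda_J\neq0$ are the distinct characteristic roots, $J\le d$, and the $P_i$ are polynomials with algebraic coefficients. The Skolem Problem asks whether $u_n=0$ for some $n$; see [2] for a survey.

**Theorem 1** (Bacik [1]). *Given an algebraic LRS with at most four distinct characteristic roots, one can compute its set of zeros, as the union of a finite set and finitely many arithmetic progressions. In particular, the Skolem Problem is decidable for these sequences, and hence for all algebraic LRS of order at most 4.*

The roots may have any multiplicities, and the sequence need not be real or non-degenerate.

### Previous work

A root $\lambda_i$ is *dominant* at a place $v$ if $|\lambda_i|_v\ge|\lambda_j|_v$ for all $j$. The sequence is *non-degenerate* if no quotient of two distinct roots is a root of unity.

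Mignotte, Shorey and Tijdeman [11] and Vereshchagin [12] proved decidability for algebraic LRS of order at most 3 and for real algebraic LRS of order 4. Bacik [1] proved Theorem 1, and Bilu [3] wrote a full exposition. This is the simplest earlier proof that I know. It has three parts.

* **(a)** A lower bound for a sum of two terms of (1), at any place. It is deduced from Baker's theory of linear forms in logarithms, through the theorems of Matveev [10] and Yu [14].
* **(b)** A lower bound for a sum of three terms, at an Archimedean place. One first solves a unit equation effectively to show that the sum is non-zero. One then bounds the sum using the geometry of two circles, in three cases. See [3, Propositions 2.12, 3.2, 3.3].
* **(c)** Bacik's lemma: a non-degenerate LRS with four roots has at most three dominant roots at some Archimedean place, or at most two at some non-Archimedean place.

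### What is new

**Part (b) is unnecessary.** Lemma 2 strengthens (c): some place has at most two dominant roots. Its proof is also shorter than that of (c). Kronecker's theorem and the comparison of a place with its complex conjugate are both used in [1], which builds on [11, 12]. The new point is to apply them to only three of the roots, and at a place of either kind. Nothing need be known about the fourth root. I have not found this lemma in the literature.

**The theorems of Matveev and Yu are unnecessary too.** In place of (a) we need only Proposition 3. This statement is not new, as it is a weak consequence of Baker's inequality. Section 5 gives it a short direct proof that uses no complex or $p$-adic analysis. The proof is a simplified form of the interpolation determinant method, whose sources are credited there.

A reader who accepts Baker's inequality, as [1] and [3] do, can stop at the end of Section 4.

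## 2. Conventions

Let $F$ be a number field of degree $D$. For a place $v$ of $F$, we normalise $|\cdot|_v$ to extend the usual or a $p$-adic absolute value on $\mathbb Q$. Let $h$ be the absolute logarithmic height. We use the following textbook facts [13, Chapter 3], where $x,y\in F^\times$.

* **(H1)** $h(xy)\le h(x)+h(y)$, and $h(x^k)=|k|\,h(x)$ for $k\in\mathbb Z$.
* **(H2)** Let $P\in\mathbb Z[X_1,\dots,X_k]$ be non-zero, and let $\ell(P)$ be the sum of the absolute values of its coefficients. For $x_1,\dots,x_k\in F$,
$$h(P(x_1,\dots,x_k))\le\log\ell(P)+\sum_i(\deg_{X_i}P)\,h(x_i).$$
* **(H3)** (Liouville) $e^{-Dh(x)}\le|x|_v\le e^{Dh(x)}$ for every place $v$.
* **(H4)** (Kronecker) If $x$ is not a root of unity, then $h(x)>0$. In particular, $|x|_v\ne1$ for some place $v$.

All constants implied by $O(\cdot)$ are computable from the fixed data. "For large $n$" means for all $n$ beyond a computable bound.

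## 3. A place with at most two dominant roots

**Lemma 2.** *Let $F\subset\mathbb C$ be a number field closed under complex conjugation. Let $\lambda_1,\dots,\lambda_J\in F^\times$ with $J\le4$, and suppose that no $\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity. Then one can find a place of $F$ at which at most two of the $\lambda_i$ are dominant.*

*Proof.* If the usual absolute value of $\mathbb C$ does not work, then three of the numbers have the same modulus. After renumbering,
$$\lambda_1\overline{\lambda_1}=\lambda_2\overline{\lambda_2}=\lambda_3\overline{\lambda_3}.$$
By (H4) there is a place $v$ with $|\lambda_1|_v\ne|\lambda_2|_v$. We find it by inspecting the embeddings of $F$ and the prime factors of the fractional ideal $(\lambda_1/\lambda_2)$.

Define the place $\bar v$ by $|x|_{\bar v}=|\bar x|_v$. The product $|\lambda_i|_v\,|\lambda_i|_{\bar v}$ is the same for $i=1,2,3$. So $v$ and $\bar v$ rank these three numbers in opposite orders.

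Three real numbers that are not all equal have a unique largest or a unique smallest member. Hence, at $v$ or at $\bar v$, one of $\lambda_1,\lambda_2,\lambda_3$ is strictly larger than the other two. Those two are not dominant there, which leaves at most $J-2\le2$ dominant numbers. ∎

## 4. Proof of Theorem 1

We need one Diophantine estimate.

**Proposition 3.** *Fix a number field $F$, a place $v$, an integer $c\ge1$, and $\alpha\in F$ with $|\alpha|_v=1$ that is not a root of unity. For large $n$, every $\beta\in F^\times$ with $h(\beta)\le c\log n$ satisfies*
$$|\alpha^n-\beta|_v>2^{-n/(\log n)^2}.$$

Section 5 proves this from scratch. It also follows at once from Baker's inequality ([10, 14]; in this form, [3, Proposition 2.7]). That inequality gives a computable $C=C(F,v,\alpha)$ such that
$$|\gamma\alpha^n-1|_v\ge e^{-C(h(\gamma)+1)\log n}$$
whenever $\gamma\in F^\times$, $n\ge2$ and $\gamma\alpha^n\ne1$. Take $\gamma=1/\beta$. For large $n$ we have $\alpha^n\neq\beta$, because $nh(\alpha)>c\log n$. With (H3) this gives $|\alpha^n-\beta|_v\ge e^{-O((\log n)^2)}$, which is more than enough.

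*Proof of Theorem 1.* Choose a number field $F\subset\mathbb C$, closed under conjugation, that contains the $\lambda_i$ and the coefficients of the $P_i$. Let $M$ be the number of roots of unity in $F$. It suffices to treat each subsequence $(u_{Mn+j})_{n\ge0}$ with $0\le j<M$.

Such a subsequence has the form (1) with roots $\lambda_i^M$. If $(\lambda_i/\lambda_k)^M$ is a root of unity, then so is $\lambda_i/\lambda_k\in F$, and hence $\lambda_i^M=\lambda_k^M$. After collecting equal roots and discarding zero terms, we may therefore assume that (1) is non-degenerate and that every $P_i$ is non-zero. If no term remains, the sequence is identically zero. Otherwise we bound its zeros, which can then be found by a finite search.

By Lemma 2, choose a place $v$ with $\delta\in\{1,2\}$ dominant roots, and number these roots $\lambda_1,\dots,\lambda_\delta$. Choose a rational $\theta\in(0,1)$ with $|\lambda_i/\lambda_1|_v\le\theta$ for all $i>\delta$.

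For large $n$, no $P_i(n)$ vanishes. By (H2) we have $h(P_i(n))=O(\log n)$, so (H1) and (H3) give $|P_i(n)/P_\delta(n)|_v\le n^{O(1)}$. Suppose that $u_n=0$. Dividing (1) by $P_\delta(n)\lambda_1^n$, we obtain
$$\left|\sum_{i=1}^{\delta}\frac{P_i(n)}{P_\delta(n)}\Bigl(\frac{\lambda_i}{\lambda_1}\Bigr)^n\right|_v\le n^{O(1)}\theta^n. \tag{2}$$

If $\delta=1$, the left side equals $1$. If $\delta=2$, it equals $|\alpha^n-\beta|_v$ with $\alpha=\lambda_2/\lambda_1$ and $\beta=-P_1(n)/P_2(n)$. By Proposition 3 this exceeds $2^{-n/(\log n)^2}$ for large $n$. In both cases (2) fails for large $n$. ∎

## 5. An elementary proof of Proposition 3

We construct a non-zero determinant of small height. If $\beta$ were too close to $\alpha^n$, this determinant would be too small for Liouville's inequality.

This is Schneider's method in the form of Laurent's interpolation determinants [8, 9], whose $p$-adic version is in [6]. Step 2 adapts Nesterenko's zero estimate from [9]. Step 1 is a case of the Dirichlet approximation device of Bombieri [5] and Bilu–Bugeaud [4]. For another recent approach to estimates of this kind, see [7]. Because we need so weak a bound, the analytic part of the method reduces to the triangle inequality for one polynomial (Step 4), which works at every place.

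Write $|\cdot|=|\cdot|_v$. Implied constants depend only on $F,v,c,\alpha$. Let $n$ be large, and put
$$L=\lceil(\log n)^2\rceil,\qquad K=\lfloor n/L^2\rfloor,\qquad N=KL,\qquad E=N/\log n.$$
Then $N\le n/L\le n/(\log n)^2$. So it suffices to derive a contradiction from
$$\beta\in F^\times,\qquad h(\beta)\le c\log n,\qquad|\alpha^n-\beta|\le2^{-N}.$$

### Step 1. Replace $\alpha$ by a power close to 1

*For every large integer $Q$ there is an integer $q$ with $1\le q\le Q$ and $|\alpha^q-1|=O(1/Q)$.*

If $v$ is Archimedean, two of the points $1,\alpha,\dots,\alpha^Q$ on the unit circle are within $2\pi/Q$ of each other. Take $q$ to be the difference of their exponents.

If $v$ lies over a prime $p$, then $\alpha$ is a unit of the valuation ring, and this ring is finite modulo $p$. So $\alpha^{q_0}\equiv1\pmod p$ for some $q_0\ge1$. By the binomial theorem and induction, $\alpha^{q_0p^j}\equiv1\pmod{p^{j+1}}$. Take $q=q_0p^j\le Q$ with $j$ maximal. Then $|\alpha^q-1|\le p^{-j-1}<q_0/Q$.

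Apply this with $Q=L^5$. Write $n=qm+n'$ with $0\le n'<q$, and set $A=\alpha^q$ and $B=\beta\alpha^{-n'}$. Then
$$|B-A^m|\le2^{-N},\qquad|A-1|=O(L^{-5}),\qquad h(A)=O(q),\qquad h(B)=O(L^5). \tag{3}$$

Put
$$S=qL^2,\qquad R=\lceil N/S\rceil+L.$$
Since $n/q\ge n/L^5$, for large $n$ we have $R\le n/(qL^3)+L+1\le n/q-1\le m$. Therefore the integers
$$r+ms\qquad(0\le r<R,\ 0\le s<S)$$
are distinct and less than $mS\le nL^2$.

The parameters have been chosen so that
$$\log N,\quad LS,\quad LS\,h(B),\quad LR\,h(A),\quad K\log(2nL^2),\quad nL^3|A-1|\quad\text{are all }O(E). \tag{4}$$
Indeed, $E\sim n/(\log n)^3$, so every fixed power of $L$ is $O(E)$. The first three quantities are $O(L^{13})$. The fourth is $O(LRq)=O(N/L+L^7)$. The fifth is $O((N/L)\log n)$. The sixth is $O(n/L^2)=O(N/L)$.

### Step 2. A non-zero determinant

Consider the matrix with entries
$$(r+ms)^k\,(A^rB^s)^l,$$
where $0^0=1$. Its $N$ rows are indexed by the pairs $(k,l)$ with $0\le k<K$ and $0\le l<L$. Its columns are indexed by the pairs $(r,s)$ with $0\le r<R$ and $0\le s<S$.

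*The rows are linearly independent over $F$.* Otherwise there are a non-empty set $I\subseteq\{0,\dots,L-1\}$ and non-zero polynomials $f_l\in F[Z]$ for $l\in I$, of degree less than $K$, such that
$$\sum_{l\in I}f_l(r+ms)\,(A^rB^s)^l=0\qquad(0\le r<R,\ 0\le s<S). \tag{5}$$
Let
$$W(Z)=\det\bigl(f_l(Z+i)\,A^{il}\bigr)_{0\le i<\#I,\ l\in I}.$$
Its degree is at most $\sum_l\deg f_l<N$. Its coefficient in degree $\sum_l\deg f_l$ is the product of the leading coefficients of the $f_l$ and the Vandermonde determinant $\det(A^{il})$. The numbers $A^l$ are distinct, because $A$ is not a root of unity. So $W\ne0$.

Now let $0\le r<R-L$ and $0\le s<S$. Apply (5) to the pairs $(r+i,s)$ with $0\le i<\#I$. These equations say that, at $Z=r+ms$, the matrix defining $W$ annihilates the non-zero vector $\bigl((A^rB^s)^l\bigr)_{l\in I}$. So $W$ has at least $(R-L)S\ge N$ distinct zeros, a contradiction.

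We can therefore choose $N$ columns $(r_j,s_j)$, $0\le j<N$, such that
$$\Delta=\det\bigl(z_j^{\,k}\,(A^{r_j}B^{s_j})^l\bigr)_{(k,l),\,j}\ne0,\qquad\text{where } z_j=r_j+ms_j.$$

### Step 3. A lower bound for $|\Delta|$

Expanding the determinant gives $\Delta=P(A,B)$, where $P\in\mathbb Z[X,Y]$ satisfies
$$\ell(P)\le N!\,(nL^2)^{KN},\qquad\deg_XP\le NLR,\qquad\deg_YP\le NLS.$$
By (H2) and (4), $h(\Delta)=O(NE)$. By (H3),
$$|\Delta|\ge e^{-O(NE)}. \tag{6}$$

### Step 4. An upper bound for $|\Delta|$

Define polynomials in $F[t]$ by
$$a=1+(A-1)t,\qquad b=a^m+(B-A^m)t^N,\qquad \Phi=\det\bigl((tz_j)^k\,(a^{r_j}b^{s_j})^l\bigr)_{(k,l),\,j}.$$
Then $a(1)=A$, $b(1)=B$ and $\Phi(1)=\Delta$.

*The polynomial $\Phi$ is divisible by $t^{N(N-1)/2}$.* Modulo $t^N$ we have $b\equiv a^m$, so the entry in row $(k,l)$ and column $j$ is congruent to $(tz_j)^ka^{lz_j}$. For $i<N$, its coefficient of $t^i$ is therefore $0$ if $i<k$, and otherwise equals
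$$z_j^{\,k}\binom{lz_j}{i-k}(A-1)^{i-k}.$$
In either case this is the value at $z_j$ of a polynomial of degree at most $i$ that does not depend on $j$.

The $z_j$ are distinct. So Lagrange interpolation gives rational numbers $w_{jj'}$ such that
$$g(z_j)=\sum_{j'<j}w_{jj'}\,g(z_{j'})\qquad\text{for all } g\in F[Z]\text{ of degree less than } j.$$
For $j=N-1,\dots,1$ in turn, replace the $j$th column $C_j$ by $C_j-\sum_{j'<j}w_{jj'}C_{j'}$. This preserves the determinant and makes the $j$th column divisible by $t^j$. The claim follows, since $\sum_{j<N}j=N(N-1)/2$.

*The coefficients of $\Phi$ are not too large.* On $F[t]$ define
$$\Bigl\|\sum_ix_it^i\Bigr\|=\sum_i|x_i|\,2^i.$$
The triangle inequality gives $\|f+g\|\le\|f\|+\|g\|$ and $\|fg\|\le\|f\|\,\|g\|$. Put $\rho=\|a\|=1+2|A-1|$. By (3), $\|b\|\le\rho^m+1\le2\rho^m$.

Recall that $z_j$ is an integer with $0\le z_j<nL^2$. So every entry of the original matrix defining $\Phi$ has norm at most
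$$(2nL^2)^K\,2^{LS}\,\rho^{\,nL^3}\le(2nL^2)^K\,2^{LS}\,e^{2nL^3|A-1|}=e^{O(E)},$$
by (4). Hence $\|\Phi\|\le N!\,e^{O(NE)}=e^{O(NE)}$.

Every monomial of $\Phi$ has degree at least $N(N-1)/2$. Therefore
$$|\Delta|=|\Phi(1)|\le2^{-N(N-1)/2}\,\|\Phi\|\le2^{-N(N-1)/2}\,e^{O(NE)}. \tag{7}$$

Comparing (6) and (7) gives $N(N-1)=O(NE)=O(N^2/\log n)$. The implied constant is computable and does not depend on $n$ or $\beta$, so this is false for large $n$. This proves Proposition 3. ∎

## 6. Remarks

1. Lemma 2 fails for five numbers. Take $1$ and the four products $(2\pm i)(3\pm2i)$. They generate distinct ideals of $\mathbb Z[i]$, so no quotient of two of them is a root of unity. Four are dominant at the Archimedean place. Each Gaussian prime divides at most two of them, so at least three are dominant at every finite place.

2. Estimate (b) remains useful beyond Theorem 1, since it allows any number of non-dominant roots. Baker's inequality also gives far better numerical bounds for the zeros than Section 5 does. Neither is needed for Theorem 1.

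## References

[1] P. Bacik, *Completing the picture for the Skolem Problem on order-4 linear recurrence sequences*, TheoretiCS 4 (2025), Article 28. arXiv:2409.01221.

[2] P. Bacik, T. Karimov, F. Luca, J. Nieuwveld, J. Ouaknine, D. Purser and J. Worrell, *A survey of the Skolem and Positivity Problems for linear recurrence sequences*, preprint, 2026.

[3] Yu. Bilu, *Skolem Problem for linear recurrence sequences with 4 dominant roots (after Mignotte, Shorey, Tijdeman, Vereshchagin and Bacik)*, arXiv:2501.16290, 2025.

[4] Yu. Bilu and Y. Bugeaud, *Démonstration du théorème de Baker–Feldman via les formes linéaires en deux logarithmes*, J. Théor. Nombres Bordeaux 12 (2000), 13–23.

[5] E. Bombieri, *Effective Diophantine approximation on $\mathbb G_m$*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 20 (1993), 61–89.

[6] Y. Bugeaud and M. Laurent, *Minoration effective de la distance $p$-adique entre puissances de nombres algébriques*, J. Number Theory 61 (1996), 311–342.

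[7] F. Calegari, V. Dimitrov and Y. Tang, *Arithmetic holonomy bounds and effective Diophantine approximation*, arXiv:2510.04156, 2025.

[8] M. Laurent, *Linear forms in two logarithms and interpolation determinants*, Acta Arith. 66 (1994), 181–199.

[9] M. Laurent, M. Mignotte and Yu. Nesterenko, *Formes linéaires en deux logarithmes et déterminants d'interpolation*, J. Number Theory 55 (1995), 285–321.

[10] E. M. Matveev, *An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II*, Izv. Math. 64 (2000), 1217–1269.

[11] M. Mignotte, T. N. Shorey and R. Tijdeman, *The distance between terms of an algebraic recurrence sequence*, J. Reine Angew. Math. 349 (1984), 63–76.

[12] N. K. Vereshchagin, *Occurrence of zero in a linear recursive sequence*, Math. Notes 38 (1985), 609–615.

[13] M. Waldschmidt, *Diophantine Approximation on Linear Algebraic Groups*, Springer, 2000.

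[14] K. Yu, *$p$-adic logarithmic forms and group varieties I*, J. Reine Angew. Math. 502 (1998), 29–92.
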